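# From three prices to three menus: robust pricing with any number of prices and moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Eck, Kleer and van Leeuwaarden showed that a seller who knows the mean, a variance interval and a support bound should post one of three prices, and that the optimal price jumps as the variance grows. We solve the same problem for a seller who may randomize over $k$ prices, for every $k$, and with any moment of order $r>1$ in place of the second. There are exactly three candidate menus, and at a switch all $k$ prices jump in the same direction. For any number $n\ge2$ of moments, we reduce the optimal menus to an explicit finite list of types and prove that a jump always occurs. For a single price there are exactly $2n-1$ types.

## 1. The problem and known results

A buyer's value $X$ lies in $[0,\beta]$. Fix $n\ge2$ and real exponents $0<r_1<\dots<r_n$. Put $\varphi(v)=(v^{r_1},\dots,v^{r_n})$, and let $\mathcal M$ be the compact convex set of all moment vectors $E_P\varphi(X)$. The seller knows the first $n-1$ moments $m=(m_1,\dots,m_{n-1})$ and an interval for the last:
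$$\mathcal P=\{P:\ E_P\varphi(X)\in\{m\}\times[a,b]\}.$$
To exclude degenerate data, we assume that $[a,b]$ meets
$$I=(t_-,t_+)=\{t:(m,t)\in\operatorname{int}\mathcal M\}.$$

A *$k$-menu* posts price $p_i\ge0$ with probability (weight) $x_i$, for $i=1,\dots,k$. The seller's value is
$$V_k=\sup_{p,x}\ \inf_{P\in\mathcal P}\ \sum_{i=1}^k x_ip_iP(X\ge p_i).$$

The best previous results that I know of are the following.

* **One price; mean $\mu$, variance interval and support.** The Three-Prices Theorem [1, Theorem 3.1] says that the optimum is the Azar–Micali price [3], the Kos–Messner price $\beta-\sqrt{\beta(\beta-\mu)}$ [4], or $\beta-\sqrt{\beta(\beta-a/\mu)}$. That paper credits the exact-variance statement to a draft of Suzdaltsev. It leaves three or more moments as an open direction.
* **$k$ prices; mean and support.** Wang [5] obtains a geometric menu with equal weights.
* **$k$ prices; mean and variance, without a support bound.** Van Eck, Kleer and van Leeuwaarden [2] solved this case in November 2026, by two equations in two unknowns. They also treat mean absolute deviation.
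* **Unrestricted randomization.** Carrasco et al. [6] characterize the optimum under any number of moments; see also [7]. This problem is convex, whereas the problem for finite $k$ is not.
* **One price; other dispersion measures.** See [8] and, for the competitive ratio, [9].

These results do not give the optimal finite menu when variance and support are both known, or when three or more moments are known.

## 2. New results

### Two moments

Let $n=2$, $(r_1,r_2)=(1,r)$ and $m=\mu$. Then $I=(\mu^r,\mu\beta^{r-1})$, and we may take $[a,b]\subseteq\bar I$.

A *chain* is a sequence $0<p_0<p_1<\dots<p_{k+1}$. For a chain, put
$$d_i=\frac{p_{i+1}}{p_i}-1,\qquad S=1+\sum_{i=0}^kd_i,\qquad N=p_{k+1}^{r-1}+\sum_{i=0}^kd_i\,p_{i+1}^{r-1}.$$
Consider the recursion
$$u(p_{i+1})-u(p_i)=p_i\,u'(p_i)\,d_{i-1}\qquad(1\le i\le k)\tag{1}$$
in three versions:

| | $u(v)$ | side conditions |
|---|---|---|
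| low | $r\,p_{k+1}^{r-1}v-v^r$ | $p_0=\mu/S,\quad \mu N/S=b$ |
| middle | $v$ | $p_0=\mu/S,\quad p_{k+1}=\beta$ |
| high | $v^r-p_1^{r-1}v$ | $p_{k+1}=\beta,\quad \mu N/S=a$ |

A solution defines a menu with prices $p_1,\dots,p_k$ and weights proportional to $(u(p_{i+1})-u(p_i))/p_i$. Write $R_L(b)$, $R_M$, $R_H(a)$ for the value of $\mu/S$ in the three cases.

**Theorem A (three menus).** Let $k\ge1$ and $r>1$.

1. Each of the three systems has exactly one solution. It is found from one strictly monotone scalar equation.
2. We have
$$V_k=\max\{R_L(b),R_M,R_H(a)\}.$$
The optimal menus are exactly the candidates that attain this maximum.
3. $R_L$ is strictly decreasing. $R_H$ and every high price are strictly increasing. There are thresholds $t_H<t^*<t_L$ in $I$ such that the middle menu attains the maximum exactly when $a\le t_H$ and $b\ge t_L$. For $a=b=t$, the low menu is optimal if $t\le t^*$ and the high menu is optimal if $t\ge t^*$.
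4. If two candidates both attain the maximum, the later one in the order low, middle, high has a strictly larger $i$-th price for every $i$. The weights are decreasing in $i$ for the low menu, equal for the middle menu, and increasing for the high menu.

The Three-Prices Theorem is the case $k=1$, $r=2$. The middle menu is Wang's, and for $r=2$ the low menu is that of [2]. The new parts are the high menu for $k\ge2$, the completeness of the list, the switching results, and the extension to all $r>1$.

### Any number of moments

Call $q(v)=c_0+\sum_{j=1}^nc_jv^{r_j}$ a *polynomial*. Its *degree* is the largest $j$ with $c_j\neq0$. For a menu, put
$$T(v)=\sum_ix_ip_i\mathbf 1\{v>p_i\}.$$
A *certificate* for the menu is a polynomial $q\le T$ on $[0,\beta]$. It proves the revenue guarantee
$$\langle q\rangle=c_0+\sum_{j<n}c_jm_j+\min(ac_n,bc_n).$$
It is *optimal* if $\langle q\rangle=V_k$. A law $P\in\mathcal P$ *blocks* the price $y$ if $yP(X>y)\le V_k$.

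Prices $p_1<\dots<p_k$ divide $[0,\beta]$ into the *cells* $[0,p_1],(p_1,p_2],\dots,(p_k,\beta]$. For a finitely supported law we use three terms:

* A *free atom* is an atom in $(0,\beta)$ that is not a price.
* The *type* records the number of free atoms in each cell, and which of $0,\beta$ are atoms.
* The *index* is $\iota=2\tau+e$, where $\tau$ counts free atoms and $e$ counts atoms in $\{0,\beta\}$.

**Theorem B (structure).** Let $n\ge2$, $k\ge1$ and $R=V_k$. An optimal menu exists, and $V_{k+1}>V_k>0$. Every optimal menu has the following properties.

1. It has $k$ distinct prices in $(0,\beta)$, all with positive weight. The prices determine the weights and a unique optimal certificate $q$.
2. Exactly one $P\in\mathcal P$ blocks all its prices. This law has finite support, on which $q=T$, and
$$p_iP(X>p_i)=R,\qquad p_iP\{p_i\}\,q'(p_i)=Rx_i.\tag{2}$$
3. The index of $P$ equals $\deg q$ and is $n-1$ or $n$. It is $n$ if $a=b$. The last moment of $P$ is $b$ if $c_n<0$, and $a$ if $c_n>0$.

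Consequently $P$ has one of $K(n,k)+K(n-1,k)$ types, where
$$K(j,k)=\binom{\lfloor (j-1)/2\rfloor+k}{k}+\binom{\lfloor j/2\rfloor-1+k}{k}.$$
The total is $3$ for $n=2$ and $2n-1$ for $k=1$. In both cases every listed type occurs for some data.

**Theorem C (a jump always occurs).** Fix $n\ge2$, $k\ge1$ and $m$. Let $W(t)$ be the value of $V_k$ when $a=b=t\in I$. Then $W$ is convex, has a unique minimizer $t^*\in I$, and has a corner there. There is $\delta>0$ such that any optimal price vectors at $t\in(t^*-\delta,t^*)$ and at $t'\in(t^*,t^*+\delta)$ are at distance at least $\delta$.

For $n\ge3$, I do not claim that each type contains only one candidate, or that the jump is upward.

The proofs use standard moment duality, a minimax step in the spirit of [7], and zero counting from Markov–Krein theory [10]. In the mean–variance case, the equal-revenue condition in (2) appears in [2].

## 3. Preliminaries

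We use Descartes' rule for real exponents in this form: *the derivative of a polynomial of degree $j\ge1$ has at most $j-1$ zeros in $(0,\infty)$, counted with multiplicity.*

**Lemma 1.** The guarantee $G$ of a menu equals $\inf_{\mathcal P}E_PT$, and some certificate has $\langle q\rangle=G$. An optimal $k$-menu exists, and $V_k>0$.

*Proof.* Define $T^+$ like $T$, but with $v\ge p_i$. The function
$$\Gamma(z)=\inf\{E_PT^+:E_P\varphi\in(\{m\}\times[a,b])+z\}$$
is convex and finite near $0$, so it has a subgradient $c$ at $0$. Choose $t\in[a,b]$ minimizing $c_nt$. Testing with point masses gives
$$T^+(v)\ge G+c\cdot(\varphi(v)-(m,t))=:q(v).$$
Here $\langle q\rangle=G$, and $q\le T$ by continuity. Thus $G\le\inf E_PT\le\inf E_PT^+=G$.

Prices above $\beta$ earn nothing, so we may restrict menus to a compact set. The guarantee is an infimum of upper semicontinuous functions of $(p,x)$, so it attains its maximum. Finally, $P(X\ge y)\ge(m_1-y^{r_1})/\beta^{r_1}>0$ for small $y>0$. ∎

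**Lemma 2.** Any $k$ or fewer prices are blocked by a common $P\in\mathcal P$.

*Proof.* Given prices $y_i$, consider the vectors $z$ such that, for some $P\in\mathcal P$, we have $z_i\ge y_iP(X>y_i)$ for all $i$. This set is convex and upward closed. It is closed, because $\mathcal P$ is weakly compact and $P(X>y)$ is lower semicontinuous. If it omitted $(V_k,\dots,V_k)$, strict separation would give weights with $\inf_{\mathcal P}E_PT>V_k$. ∎

**Lemma 3.** If a nonzero polynomial $g\ge0$ on $[0,\beta]$ has $E_Pg=0$, then $P$ is the only law with its $n$ moments.

*Proof.* Every law with these moments lives on the zeros of $g$. By Rolle's theorem and Descartes' rule, a nonzero polynomial has at most $n$ zeros in $[0,\beta]$. Hence polynomials interpolate arbitrary data on the zeros of $g$, and the moments determine the masses. ∎

## 4. Proof of Theorem B

Take an optimal menu and an optimal certificate $q$. After merging equal prices and deleting zero weights, the menu has prices $p_1<\dots<p_\ell$ with $\ell\le k$.

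### Step 1. The blocking law is unique

If $P$ blocks these prices, then
$$R=\langle q\rangle\le E_Pq\le E_PT\le R.$$
Equality holds throughout. So $P$ lives on the contact set $\{q=T\}$, and $p_iP(X>p_i)=R$ for each $i$. In particular $0<p_i<\beta$. The equality $E_Pq=\langle q\rangle$ gives the assertion about the last moment.

Since $q(0)\le0<E_Pq$, the polynomial $q$ is nonconstant, and the contact set is finite. By Rolle's theorem, there are at most $n-1$ intervals between consecutive contact points in a common cell.

Let $\tilde P$ be another blocking law, and put $D(v)=P(X>v)-\tilde P(X>v)$. This function vanishes at each price, at $\beta$, and for $v<0$. It changes only at contact points. It is therefore constant on each of the intervals just described and zero elsewhere.

Suppose $D\ne0$. Then it has $s\le n-2$ sign changes. Choose $s$ points separating its sign blocks, and a nonconstant $h$ of degree at most $s+1$ whose derivative vanishes at them. These are the only positive zeros of $h'$, and they are simple. Hence $\int_0^\beta Dh'\neq0$. But this integral is $E_Ph-E_{\tilde P}h$, which vanishes because $\deg h\le n-1$. So $\tilde P=P$.

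### Step 2. The first-order condition

Move $p_i$ to $p_i+\varepsilon$, keeping the weights. Let $T_\varepsilon$ be the new step function, and let $P_\varepsilon$ block the new prices. Then
$$E_{P_\varepsilon}(T_\varepsilon-q)\le R-\langle q\rangle=0.\tag{3}$$
The map $(y,P)\mapsto P(X>y)$ is lower semicontinuous, so every limit point of $P_\varepsilon$ as $\varepsilon\to0$ blocks the old prices. By Step 1, $P_\varepsilon\to P$ weakly.

Fix a small interval $U$ around $p_i$ whose closure contains no other price or atom. For small $|\varepsilon|$, the function $T_\varepsilon-q$ is

* nonnegative to the left of $U$;
* at least $\varepsilon x_i$ to the right of $U$;
* at least $x_ip_i/2$ on $U\cap\{v>p_i+\varepsilon\}$;
* equal to $T(p_i)-q(v)$ on the rest of $U$.

For $\varepsilon>0$ it is thus at least $-\varepsilon\max(q'(p_i),0)-o(\varepsilon)$ on all of $U$. Dividing (3) by $\varepsilon$ and passing to the limit gives
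$$0<x_iR/p_i\le\max(q'(p_i),0)\,P\{p_i\}.$$
So $p_i$ is an atom and $q'(p_i)>0$.

Shrink $U$ so that $q$ increases on it. For $\varepsilon<0$ we then have $T_\varepsilon-q\ge|\varepsilon|q'(p_i)-o(|\varepsilon|)$ on $U$, and (3) gives the reverse inequality. This proves (2).

### Step 3. All $k$ prices are used

Suppose $\ell<k$. By Lemma 2 and Step 1, $P$ blocks every additional price $y$. Letting $y\uparrow p_1$ gives $R+p_1P\{p_1\}\le R$, which is false. So $\ell=k$. Applying this to $(k+1)$-menus gives $V_{k+1}>V_k$.

### Step 4. The index

The law $P$ has $k+\tau+e$ atoms, and each of the $k+1$ cells contains at least one. So there are $\tau+e-1$ *gaps*, meaning open intervals between consecutive atoms of one cell.

Let $H$ be the space of polynomials $h$ such that

* $h(p_1)=0$;
* $h$ has equal values at the two ends of each gap;
* $h'=0$ at each free atom.

These are $\iota$ linear conditions. For nonzero $h\in H$, the derivative has $\iota-1$ *forced zeros*: the free atoms and one point in each gap. Hence $\deg h\ge\iota$. Since $q\in H$, we get $\iota\le\deg q\le n$.

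**Claim 1.** Suppose $h\in H$, and the forced zeros are simple and are the only zeros of $h'$ in $(0,\beta]$. Then a multiple of $h$ is a certificate for the same prices with suitable weights, and it has $P$-expectation $R$.

*Proof.* Choose the sign so that $h'(p_1)>0$. Move from just left of a positive atom to just left of the next atom. The derivative changes sign twice if the first atom is free, and not at all if it is a price. So $h'>0$ just left of every positive atom.

It follows that the free atoms are the only interior local maxima, and that $h$ increases from each price to the next atom. If $0$ is not an atom, $h$ increases up to the first atom. If $\beta$ is not an atom, $h$ decreases after the last atom.

Thus the maximum of $h$ on each cell is its common value at the atoms there. These values satisfy $0=\eta_0<\eta_1<\dots<\eta_k$. Scale $h$ so that the weights $(\eta_i-\eta_{i-1})/p_i$ sum to one. The resulting step function dominates $h$ and equals it on the support of $P$. By (2), its expectation is $R$. ∎

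**Claim 2.** All optimal certificates of degree at most $\iota+1$ for these prices, with any weights, are proportional.

*Proof.* Let $z$ be the first atom above $p_1$. Steps 1–3 apply to each such certificate $h$, with the same $P$. So $h\in H$, and (2) gives the linear relation
$$p_1^2P\{p_1\}h'(p_1)=R\,h(z).$$
If two such certificates were independent, some nonzero combination $h$ would have $h'(p_1)=0$. Then $h(z)=0=h(p_1)$, so $h'$ has two zeros in $[p_1,z)$. There are no forced zeros in that interval. Hence $h'$ has at least $\iota+1$ positive zeros, contradicting $\deg h\le\iota+1$. ∎

Let $n_0=n$ if $a=b$, and $n_0=n-1$ otherwise. A certificate from Claim 1 of degree at most $n_0$ is optimal, since its expectation involves only exactly known moments.

By dimension, $H$ contains a nonzero $h_1$ of degree at most $\iota$. By Descartes' rule, it has degree exactly $\iota$ and satisfies the hypothesis of Claim 1.

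Suppose $\iota<n_0$. Then $H$ also contains a nonzero $h_2$ of degree at most $\iota+1$ with $h_2'(2\beta)=0$. It has degree exactly $\iota+1$ and also satisfies the hypothesis of Claim 1. The pair $h_1,h_2$ contradicts Claim 2. Therefore
$$n_0\le\iota\le\deg q\le n.$$
If $\deg q>\iota$, then $\iota=n_0=n-1$, and the pair $h_1,q$ contradicts Claim 2. So $\deg q=\iota$.

Claim 2 and $E_Pq=R$ now determine $q$ from the prices. The values of $q$ at the atoms determine the weights. This proves parts 1–3.

### Step 5. Counting and sharpness

Fix the index $j$. If $\beta$ is an atom, there are $\lfloor(j-1)/2\rfloor$ free atoms to distribute among $k+1$ cells. Otherwise there are $\lfloor j/2\rfloor$, at least one of them in the last cell. In both cases parity decides whether $0$ is an atom. This gives $K(j,k)$ types. Sharpness for $n=2$ follows from Theorem A, whose proof uses only Steps 1–4.

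Now let $k=1$, and fix a type of index $n$. Choose a finite set $A\subset[0,\beta]$ with the prescribed pattern of non-price atoms. Let $z\in A$ be the first point meant to lie above the price. Choose $P_0$ with support $A$ and with so much mass at $z$ that $z$ uniquely maximizes $yP_0(X\ge y)$.

There is a nonzero polynomial $g$ that vanishes on $A$ and has $g'=0$ on $A\cap(0,\beta)$, since these are $n$ conditions. Together with Rolle's theorem, they account for all $n-1$ possible zeros of $g'$. Hence $g$ has constant sign on $[0,\beta]$. By Lemma 3, $P_0$ is determined by its moments.

Take exactly known moment vectors in $\operatorname{int}\mathcal M$ converging to that of $P_0$. By compactness, any laws with these moments converge to $P_0$. Let $p^{(s)}$ be optimal prices and $P^{(s)}$ their blocking laws. Prices just below $z$ show that $\liminf V_1\ge zP_0(X\ge z)$. Upper semicontinuity then gives
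$$p^{(s)}\to z,\qquad P^{(s)}(X>p^{(s)})\to P_0(X\ge z).$$
So for large $s$, the law $P^{(s)}$ has a non-price atom near every point of $A$, including one near $z$ that lies above the price. These atoms already use up the index $n$, which forces the prescribed type.

For $n\ge3$, the types of index $n-1$ are obtained by the same construction with $n-1$ moments and no restriction on the last. ∎

## 5. Proof of Theorem A

To a chain, attach the measure
$$\rho=\sum_{i=1}^k\Big(\frac1{p_{i-1}}-\frac1{p_i}\Big)\delta_{p_i}+\frac1{p_k}\delta_{p_{k+1}}.$$
It has mass $Z=1/p_0$, first moment $S$, and $r$-th moment $N$. With $\tilde u=u-u(p_1)$, summation by parts gives
$$J:=\int\tilde u\,d\rho=\sum_{i=1}^k\frac{u(p_{i+1})-u(p_i)}{p_i}>0.$$

### Part 1: existence and uniqueness

**Middle.** Recursion (1) says that all $d_i$ equal one number $d$. The side conditions become
$$\frac{(1+d)^{k+1}}{1+(k+1)d}=\frac\beta\mu.\tag{4}$$
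The left side increases strictly from $1$ to $\infty$, so there is exactly one solution.

In the other two cases, (1) is invariant under scaling the chain. Normalize $p_{k+1}=1$ and put $\psi(d)=(1+d)^r-1-rd$.

We will use the following observation. Freeze the function $\tilde u$ at a solution of (1), and vary the chain. At that solution,
$$\frac{\partial}{\partial p_i}\int\tilde u\,d\rho=0\qquad(0\le i\le k).\tag{5}$$
For $i=0$ this holds because $\tilde u(p_1)=0$. For $i\ge1$ it is (1).

**High.** The recursion reads
$$d_{i-1}=d_i+\frac{\psi(d_i)}{r-(p_1/p_i)^{r-1}}.$$
The right side increases from $0$ to $\infty$ in $d_i$, and decreases in $p_i/p_1$. So $s=d_0>0$ determines $d_1,\dots,d_k$ successively, with $d_0>d_1>\dots>d_k>0$. By induction, each is smooth and strictly increasing in $s$. Hence $S$ increases strictly from $1$ to $\infty$.

Let a dot denote $d/ds$. By (5), $\dot N=p_1^{r-1}\dot S$. Since $J=N-p_1^{r-1}S$,
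$$\frac{d}{ds}\frac NS=-\frac{J\dot S}{S^2}.$$
Thus $N/S$ is strictly decreasing. It tends to $1$ as $s\to0$.

As $s\to\infty$, every $d_i\to\infty$, because the denominators in the recursion lie in $[r-1,r]$. Also $d_k/d_0\le d_1/d_0\to0$, because $\psi$ is superlinear. Hence
$$N/S\le p_k^{r-1}+(1+d_k)/d_0\to0.$$
After rescaling to $p_{k+1}=\beta$, the remaining side condition is that the normalized ratio $N/S$ equal $a/(\mu\beta^{r-1})\in(0,1)$. It has exactly one solution.

**Low.** The recursion reads
$$d_{i-1}=F(d_i,1/p_i),\qquad F(d,y)=d-\frac{\psi(d)}{r(y^{r-1}-1)}.$$
On the region $y\ge1+d>1$, the function $F$ is positive, nondecreasing in $d$, and strictly increasing in $y$. So $s=d_k>0$ determines the chain backwards, with $0<d_0<\dots<d_k$. By induction, each $d_i$ is smooth and strictly increasing in $s$. Again $S$ increases strictly from $1$ to $\infty$.

Put $\gamma=u(p_1)$, so that $\int\tilde u\,d\rho=rS-N-\gamma Z$. By (5),
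$$\dot N+\gamma\dot Z=r\dot S.$$
Since $u'(1)=0$, equation (5) also holds for $i=k+1$. Scaling the whole chain by $\lambda$ sends $(S,N,Z)$ to $(S,\lambda^{r-1}N,Z/\lambda)$. Differentiating at $\lambda=1$ therefore gives $\gamma Z=(r-1)N$.

For $\Phi=NZ^{r-1}/S^r$, these two identities yield
$$\frac{\dot\Phi}{\Phi}=r\dot S\Big(\frac1N-\frac1S\Big).$$
Since $N<S$, the function $\Phi$ is strictly increasing. It tends to $1$ as $s\to0$. Moreover,
$$N\ge1+d_k\ge\frac S{k+1},\qquad Z\ge(1+d_k)(1+d_{k-1}).$$
As $s\to\infty$ we have $p_k\to0$, so $d_{k-1}\to\infty$ by (1). Hence $\Phi\to\infty$.

The condition $p_0=\mu/S$ fixes the scale factor as $\mu Z/S$. The other side condition becomes $\Phi=b/\mu^r>1$, which has exactly one solution.

### Part 2: optimality

In each case $q=\tilde u/J$ is a certificate for the candidate menu. Indeed, it is nonpositive on $[0,p_1]$ and increasing on $[p_1,p_{k+1}]$. In the low case it decreases after $p_{k+1}$.

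The measure $(\mu/S)\rho$ has first moment $\mu$. In the low and middle cases it has mass one, while in the high case $q$ has no constant term. Its $r$-th moment is $b$ in the low case, where $c_2<0$, and $a$ in the high case, where $c_2>0$. Thus in all cases
$$\langle q\rangle=\frac\mu S\int q\,d\rho=\frac\mu S.$$
So $V_k\ge\max\{R_L(b),R_M,R_H(a)\}$.

Conversely, take an optimal menu, with $P$, $q$ and $R=V_k$ as in Theorem B. The non-price atoms of $P$ are one of the following:

* one point $\alpha\in(p_k,\beta)$, with $\deg q=2$ and $q'(\alpha)=0$;
* the point $\beta$, with $\deg q=1$;
* the points $0$ and $\beta$, with $\deg q=2$ and $q(0)=0$.

Let $p_{k+1}$ be the largest atom, and put $p_0=R/P(X>0)$. By (2), the restriction of $P$ to $(0,\beta]$ is $R\rho$. So $R=\mu/S$.

Since $q(p_1)=0$ and $q'(p_1)>0$, the certificate is a positive multiple of the low, middle or high $\tilde u$, respectively. The second equation in (2) reads $x_i=d_{i-1}q'(p_i)$. Together with $x_ip_i=q(p_{i+1})-q(p_i)$, this is (1). The side conditions follow from the list of atoms and Theorem B(3). So the menu is one of the three candidates, and its value $\mu/S$ equals $V_k$.

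### Part 3: thresholds

By the proof of Part 1, $R_L$ decreases continuously and strictly from $\mu$ to $0$ on $(t_-,\infty)$. Likewise $R_H$ increases from $0$ to $\mu$ on $(0,t_+)$. Raising $a$ lowers every $d_j$ of the high chain, so it raises each price $p_i=\beta/\prod_{j\ge i}(1+d_j)$. Define $t_L$ and $t_H$ by
$$R_L(t_L)=R_M=R_H(t_H).$$

First take $[a,b]=[t_-,t_+]$. Enlarging this interval leaves $\mathcal P$ unchanged and makes both bounds unattainable. By Theorem B(3), the blocking law of every optimal menu has index $1$. Hence $R_L(t_+)<R_M$ and $R_H(t_-)<R_M$, so $t_L,t_H\in I$.

Next take $a=b=t_L$. The index is now $2$, so the middle certificate is not optimal. Therefore $R_H(t_L)>R_M$, which gives $t_H<t_L$. The functions $R_L$ and $R_H$ then cross exactly once, at some $t^*\in(t_H,t_L)$.

### Part 4: every price jumps

Two candidates that attain the maximum share the same $R\ge R_M$. They therefore share the same average $\bar d=(S-1)/(k+1)$ of $d_0,\dots,d_k$, and $\bar d$ is at most the root of (4). Hence
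$$A_i:=R(1+\bar d)^i\le\beta(1+\bar d)^{i-k-1}=:B_i.$$
If $R=R_M$, both sides equal the $i$-th middle price.

The low $d_j$ increase strictly in $j$, and the high $d_j$ decrease strictly. For $1\le i\le k$, the AM–GM inequality gives, for whichever of these two candidates attains the maximum,
$$p_i^{L}=R\prod_{j<i}(1+d_j)<A_i,\qquad p_i^{H}=\beta\prod_{j\ge i}(1+d_j)^{-1}>B_i.$$
This proves the ordering of the prices.

Finally, by (1), the ratio $x_{i+1}/x_i$ is $u'(p_{i+1})$ divided by the average of $u'$ on $[p_i,p_{i+1}]$. The three functions $u$ are strictly concave, linear and strictly convex. This gives the assertion on the weights. ∎

**Example.** Take $r=2$, $\mu=1/2$, $\beta=1$ and standard deviation $0.4$. The best single price, from [1], is about $0.576$ and guarantees about $0.166$. The high menu with $k=2$ has prices of about $0.51$ and $0.74$, and guarantees about $0.202$.

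## 6. Proof of Theorem C

For a certificate $q$ of any $k$-menu, put
$$L_q(t)=c_0+\sum_{j<n}c_jm_j+c_nt.$$
By Lemma 1, $W=\max_qL_q$ on $I$. So $W$ is convex and continuous. The slope $c_n$ of an optimal certificate at $t$ is a subgradient of $W$ at $t$. By Theorem B(3), it is never zero.

**Slopes of both signs occur.** Suppose all optimal slopes are positive. Let $M_k$ be the value for $[a,b]=[t_-,t_+]$. A certificate with positive slope satisfies $L_q(t_-)\le M_k$. By convexity, the optimal slopes stay bounded as $t\downarrow t_-$. Hence
$$\limsup_{t\downarrow t_-}W(t)\le M_k.$$

The point $(m,t_-)$ lies on the boundary of $\mathcal M$. A supporting hyperplane and Lemma 3 show that it has a unique representing law $P_-$.

Fix a price $y$. By Lemma 2, there are laws $P_t$ with moments $(m,t)$ and $yP_t(X>y)\le W(t)$. They converge to $P_-$ as $t\downarrow t_-$, so $yP_-(X>y)\le M_k$. Since this holds for every $y$, Lemma 1 gives $M_{k+1}\le M_k$. This contradicts Theorem B. The same argument at $t_+$ shows that the optimal slopes cannot all be negative.

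Subgradients are monotone. So there is $t^*\in I$ such that optimal slopes are negative for $t<t^*$ and positive for $t>t^*$. This point is the unique minimizer of $W$.

**The jump.** Optimal certificates have bounded coefficients for $t$ near $t^*$. Indeed, the affine function $z\mapsto c_0+c\cdot z$ is at most $\beta$ on $\mathcal M$ and is positive at $(m,t)$, and $\mathcal M$ contains a ball of fixed radius around $(m,t)$.

Let $t\uparrow t^*$ along a sequence, and pass to a subsequence on which the optimal menus and their certificates converge. By upper semicontinuity of $T^+$, the limit polynomial is a certificate for the limit menu. It is optimal at $t^*$ because $W$ is continuous. Its slope is nonpositive, and hence negative. In the same way, limits from the right have optimal certificates with positive slope. So $W$ has a corner at $t^*$.

By Theorem B(1), an optimal price vector at $t^*$ has only one optimal certificate. The sets of left and right limit price vectors are therefore disjoint. Both are compact, so they are a positive distance apart. This gives $\delta$. ∎
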